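\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\gp}{\dot{\gamma}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\ind}{\operatorname{index}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Quarter-pinching for Riemannian manifolds with density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sphere theorem for weighted sectional curvature with the optimal constant and for an arbitrary vector field. A complete simply connected manifold with $\sec_X\geq 1/4$ and $\sec\leq 1$ is homeomorphic to a sphere, isometric to a projective space, or contractible. We also show that a complete non-compact manifold with $\sec_X\geq\varepsilon>0$ is diffeomorphic to $\R^n$ when $X$ is a gradient, and that this fails for general $X$.
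\end{abstract}

\maketitle

\section{Introduction}

Consider a connected Riemannian manifold $(M,g)$ of dimension $n\geq2$ together with a smooth vector field $X$. The weighted sectional curvature of an orthonormal pair $U,V$, introduced by Wylie \cite{Wy15} and studied further in \cite{KW17}, is
\[ \sec_X(U,V)=\sec(U,V)+\tfrac12L_Xg(U,U). \]
We write $\sec_X\geq\varepsilon$ if this bound holds for all such pairs, and we write $\sec_f$ when $X=\nabla f$. In terms of the Bakry--\'Emery tensor $\Ric_X=\Ric+\frac12L_Xg$, the bound implies $\Ric_{(n-1)X}\geq(n-1)\varepsilon g$. This paper concerns the pinching condition
\begin{equation}\label{Pinch}
\sec_X\geq\varepsilon,\qquad \sec\leq1,\qquad \varepsilon>0.
\end{equation}
It allows negative sectional curvatures, and it allows $M$ to be non-compact, as flat $\R^n$ with $f=\frac\varepsilon2|x|^2$ shows.

Suppose that $M$ is complete and simply connected. For $X=0$, Berger \cite{Be60} and Klingenberg \cite{Kl61} proved that $M$ is homeomorphic to a sphere if $\varepsilon>1/4$. By Berger's rigidity theorem, the only other possibilities at $\varepsilon=1/4$ are the projective spaces with their symmetric metrics (see also \cite{CG80,AM97}). In the weighted case, Wylie \cite{Wy16} proved that $M$ is homeomorphic to a sphere or contractible, provided that $\varepsilon>1/2$ and $X$ has a zero. He asked whether $1/2$ is optimal. Our main result gives the optimal constant, removes the hypothesis on $X$, and settles the borderline case.

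\begin{theorem}\label{Thm:Main}
Let $(M,g)$ be complete and simply connected, with $\sec_X\geq1/4$ and $\sec\leq1$. Then $\inj(M)\geq\pi$, and the following hold.
\begin{enumerate}
\item If $M$ is compact, then either $M$ is homeomorphic to a sphere, or $X$ is a Killing field and $M$ is isometric to $\mathbb CP^m$, $\mathbb HP^m$ $(m\geq2)$ or the Cayley plane, with the symmetric metric of curvature $1/4\leq\sec\leq1$.
\item If $M$ is non-compact, then $M$ is contractible.
\end{enumerate}
\end{theorem}

In particular, a compact $M$ is homeomorphic to a sphere as soon as $\sec_X>1/4$ at one point.

The closest result since \cite{Wy16} is the quarter-pinched sphere theorem of Kennard, Wylie and Yeroshkin \cite[Theorem 1.6]{KWY19}. It concerns gradient fields on compact manifolds and a different notion of pinching. When the upper bound is taken to be $\sec\leq1$, it asks for
\[ \sec_f(U,V)+df(U)^2>\tfrac14e^{4(\max f-f)}, \]
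so the required lower bound grows exponentially with the oscillation of $f$. The sphere theorem of El-Hasan and Pro \cite{EP26} for intermediate Ricci curvature has a similar exponential factor and assumes a bound on the injectivity radius. Theorem \ref{Thm:Main} places no restriction on the size of $f$ or $X$.

It was also anticipated in \cite{Wy16} that more than contractibility should hold in the non-compact case. We prove the following version of the theorem of Gromoll and Meyer \cite{GM69a}.

\begin{theorem}\label{Thm:Open}
Let $(M,g)$ be complete and non-compact, with $\sec_X\geq\varepsilon>0$. Then $M$ is diffeomorphic to $\R^n$ in each of the following cases:
\begin{enumerate}
\item $X=\nabla f$ for some function $f$;
\item $\varepsilon>1/2$ and $\sec\leq1$.
\end{enumerate}
\end{theorem}

Part (1) requires neither an upper curvature bound nor a growth condition on $f$. It shows that for gradient fields the non-compact manifolds in Theorem \ref{Thm:Main} are all diffeomorphic to $\R^n$. Xu \cite{Xu26} has recently restricted the homotopy type of open manifolds under weaker curvature hypotheses, assuming that the manifold is proper and that $e^f$ grows sublinearly.

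It is natural to guess that Theorem \ref{Thm:Open} holds without either (1) or (2). This is false.

\begin{theorem}\label{Thm:Example}
The complement of a point in $\mathbb CP^2$ has a complete metric, flat outside a compact set, and a vector field $X$ satisfying \eqref{Pinch} for some $\varepsilon>0$.
\end{theorem}

We also sharpen the diameter estimate of \cite{Wy16}, which gives $2\pi/\varepsilon$ when $X$ has a zero.

\begin{theorem}\label{Thm:Diam}
If $M$ is compact, $\Ric_X\geq(n-1)\varepsilon g>0$ and $\Ric\leq(n-1)g$, then $\mathrm{diam}(M)\leq\pi/\varepsilon$.
\end{theorem}

The capped cylinders of \cite[Section 3]{Wy16} show that this is optimal for $\varepsilon<\frac{n-2}{n-1}$. Combining it with the work of Brendle and Schoen \cite{BS09} gives a differentiable sphere theorem with a constant independent of the dimension.

\begin{theorem}\label{Thm:Diff}
If $M$ is compact, $\sec_f\geq3/4$ and $\sec\leq1$, then $M$ is diffeomorphic to a spherical space form.
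\end{theorem}

We do not know whether the sphere in Theorem \ref{Thm:Main} always has the standard smooth structure. For non-gradient fields we also leave open whether $1/2$ can be lowered to $1/4$ in Theorem \ref{Thm:Open}(2), and whether $1/4$ is optimal in Theorem \ref{Thm:Main}(2).

The proof in \cite{Wy16} uses loops based at a zero of $X$, and for those loops its index estimate is optimal. We use free loops instead. The weight integrates to zero around a closed geodesic, so if the usual test fields fail at one base point, they succeed at the opposite one. The same pairing of a sine and a cosine appears in the weighted Synge theorem of \cite{EP26}, which extends \cite{Wi97}. On non-compact manifolds we add a penalty term to the energy, a device of Benci and Giannoni \cite{BG92}. In the borderline case Toponogov's theorem is not available, and we replace it by a strong maximum principle on the unit tangent bundle.

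Section 2 treats distance functions and contains the proofs of Theorems \ref{Thm:Diam} and \ref{Thm:Open}(1). Section 3 constructs the example. Sections 4 and 5 prove Theorem \ref{Thm:Main}, and Section 6 proves Theorems \ref{Thm:Open}(2) and \ref{Thm:Diff}.

\section{Distance functions and their critical points}

Along a geodesic, $\frac12L_Xg(\gp,\gp)=\frac d{dt}\langle X,\gp\rangle$. Hence $\sec_X\geq\varepsilon$ gives
\begin{equation}\label{Along}
\langle R(P,\gp)\gp,P\rangle\geq\varepsilon|\gp|^2-\frac d{dt}\langle X,\gp\rangle\qquad\text{for unit }P\perp\gp .
\end{equation}
We recall a consequence of the second variation formula from \cite[Lemma 2.1 and the proof of Lemma 4.1]{Wy16}. It is trivial for geodesics shorter than $\pi$.

\begin{lemma}\label{Lem:Int}
Let $\gamma$ be a unit speed minimal geodesic. If $\Ric\leq(n-1)g$, then $\int_\gamma\Ric(\gp,\gp)\leq(n-1)\pi$. If $\sec\leq1$, then $\int_\gamma\sec(\gp,P)\leq\pi$ for every parallel unit normal field $P$.
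\end{lemma}

\begin{proof}[Proof of Theorem \ref{Thm:Diam}]
Let $d=d(p,q)$ be the diameter, and move both $p$ and $q$ by the flow of $X$. Their distance cannot increase. By the first variation formula, its right derivative is the minimum of $\langle X,\gp\rangle|_0^d$ over the minimal geodesics $\gamma$ from $p$ to $q$. So this quantity is nonpositive for some $\gamma$, and then $(n-1)\varepsilon d\leq\int_\gamma\Ric(\gp,\gp)\leq(n-1)\pi$.
\end{proof}

The next two lemmas provide the control at infinity needed in Section 4.

\begin{lemma}\label{Lem:Support}
Let $M$ be complete and satisfy \eqref{Pinch}. Put $r=d(p,\cdot)$, suppose $r(q)\geq\pi$, and let $T\in T_qM$ be the final unit tangent of a minimal geodesic $\gamma$ from $p$ to $q$. Set $m=\langle X,T\rangle+|X(p)|-\varepsilon r(q)$. Then $m\geq-\pi$, and there is a smooth function $\bar r\geq r$ near $q$ such that, at $q$,
\[ \bar r=r,\qquad\nabla\bar r=T,\qquad \Hess\bar r(v,v)\leq\left(m+\tfrac\pi2\right)\left(|v|^2-\langle v,T\rangle^2\right). \]
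\end{lemma}

\begin{proof}
For a parallel unit normal field $P$, put $K=\sec(\gp,P)$. By \eqref{Along} and Lemma \ref{Lem:Int}, $-m\leq\int K\leq\pi$. Let $\phi(t)=\sin(\min\{t,\pi/2\})$, and let $P_v$ be the parallel field with final value $v$. Define $\bar r(\exp_qv)$ to be the length of $t\mapsto\exp_{\gamma(t)}(\phi P_v)$. The second variation of length involves only the normal part of $v$, and for a unit normal vector it equals
\[ \int(\phi')^2+(1-\phi^2)K\,dt-\int K\,dt\leq\frac\pi2+m. \qedhere \]
\end{proof}

\begin{lemma}\label{Lem:Exhaust}
Let $M$ be complete and satisfy \eqref{Pinch}. There are a smooth function $\beta\geq0$ with bounded gradient and a continuous function $\omega$, both with compact sublevel sets, such that
\[ X\beta\geq\omega,\qquad\Hess\beta\leq(X\beta-\omega)g. \]
\end{lemma}

\begin{proof}
If $M$ is compact, take $\beta=\omega=0$. Otherwise put $\omega=\varepsilon r-|X(p)|-4$. We smooth $r$ by Richberg's method. For each $q$ with $r(q)\geq\pi$, Lemma \ref{Lem:Support} lets us choose $\tau,s\in(0,1)$ so small that $u=\bar r+\tau(2d(q,\cdot)^2-s^2)$ is smooth on $\overline{B(q,s)}$ and satisfies there
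\begin{equation}\label{Local}
|u-r|<1,\qquad|\nabla u|<2,\qquad Xu>\omega,\qquad\Hess u<(Xu-\omega)g.
\end{equation}
With $\eta=\tau s^2/2$ we have $u+\eta<r$ at $q$ and $u-\eta>r$ on $\partial B(q,s)$. Choose a locally finite family of these balls such that the sets $\{u_j+\eta_j<r\}$ cover $\{r\geq\pi\}$.

On $\{r>\pi\}$, let $\beta$ be the regularized minimum, with parameters $\eta_j$, of those $u_j$ that are defined at the given point \cite[Lemma I.5.18]{De}. The regularized minimum is smooth, concave and nondecreasing, and it commutes with adding a constant to all variables. It ignores $u_j$ when $u_j-\eta_j\geq u_i+\eta_i$ for some $i$. Thus $\beta$ is smooth, $|\beta-r|\leq2$, and at each point
\[ \nabla\beta=\sum\lambda_j\nabla u_j,\qquad\Hess\beta\leq\sum\lambda_j\Hess u_j \]
with $\lambda_j\geq0$ and $\sum\lambda_j=1$. So $\beta$ inherits the last three inequalities in \eqref{Local}. Finally, cut $\beta$ off near $\{r\leq\pi\}$ and subtract a large constant from $\omega$.
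\end{proof}

We now turn to gradient fields and drop the upper curvature bound. The conformal metric $\tilde g=e^{-2f}g$ interchanges the roles of the two vectors in the weighted curvature \cite{Wy15}. In \cite{KWY19,Xu26} this is used to obtain $\tilde g$-convexity from $g$-distances. We will obtain $g$-convexity from the $\tilde g$-distance to infinity, which is finite by the next lemma.

\begin{lemma}\label{Lem:Ray}
If $M$ is complete and $\sec_f\geq\varepsilon>0$, then $\int_0^\infty e^{-f(\gamma(t))}dt<\infty$ for every ray $\gamma$.
\end{lemma}

\begin{proof}
Let $S=\Delta r/(n-1)$ along $\gamma$, where $r=d(\gamma(0),\cdot)$, and put $w=f'-S$. The Riccati inequality gives $w'\geq S^2+\varepsilon$. Hence $w>0$ for large $t$, and there
\[ \left(\frac{e^{-f}}w\right)'\leq-e^{-f}\left(1+\frac Sw+\frac{S^2}{w^2}\right)\leq-\frac34e^{-f}. \]
Integrating proves the lemma.
\end{proof}

Recall that $q\neq p$ is critical for $d(p,\cdot)$ if $0$ lies in the convex hull of the unit tangents at $q$ of the minimal geodesics from $p$. By the isotopy lemma of Grove and Shiohama, the distance spheres below the first critical value are homeomorphic to $S^{n-1}$, and $M$ is diffeomorphic to $\R^n$ if there are no critical points \cite[Chapter 11]{Pe}.

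\begin{proof}[Proof of Theorem \ref{Thm:Open}(1)]
Fix $o\in M$ and let $u(x)$ be the increasing limit, as $a\to\infty$, of the $\tilde g$-distance from $x$ to the complement of the $g$-ball $B(o,a)$. Every curve from $x$ to infinity has $\tilde g$-length at least $u(x)$. By Lemma \ref{Lem:Ray}, $u$ is finite and tends to zero along each $g$-ray. It is positive and locally Lipschitz.

The $\tilde g$-shortest curves from $x$ to $\partial B(o,a)$, parametrized by $g$-arclength, solve $\nabla_{\dot\sigma}\dot\sigma=-(\nabla f)^\perp$. Since $g$ is complete, a subsequence converges to a solution $\sigma:[0,\infty)\to M$ with $\int_0^\infty e^{-f(\sigma)}dt\leq u(x)$. Finiteness of this integral forces $\sigma$ to go to infinity, so equality holds. Put $T_x=\dot\sigma(0)$.

Extend $v\in T_xM$ to a field $P_v$ along $\sigma$ whose tangential component is constant and whose normal component is parallel in the normal bundle. Let $\phi$ equal $1$ on $[0,t_0]$, decrease linearly to $0$ on $[t_0,t_0+1]$, and vanish afterwards. Define $\bar u(\exp_xv)$ to be the $\tilde g$-length of $t\mapsto\exp_{\sigma(t)}(\phi P_v)$, where all exponential maps are those of $g$. Then $\bar u$ is smooth near $x$, $\bar u\geq u$ with equality at $x$, and $\nabla\bar u(x)=-e^{-f(x)}T_x$.

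Let $v\perp T_x$ be a unit vector. The first and second variations of the $g$-speed in the direction $v$ are $\phi\,df(P_v)$ and $(\phi')^2-\phi^2\sec(P_v,\dot\sigma)$. Therefore
\begin{align*}
\Hess\bar u(v,v)&=\int_0^\infty e^{-f}\left((\phi')^2-\phi^2\sec_f(P_v,\dot\sigma)-\phi^2df(P_v)^2\right)dt\\
&\leq\int_{t_0}^{t_0+1}e^{-f}dt-\varepsilon\int_0^{t_0}e^{-f}dt,
\end{align*}
which is negative for large $t_0$. Hence every unit speed geodesic $\gamma$ starting at $x$ satisfies
\begin{equation}\label{Drop}
\langle\gp(0),T_x\rangle\geq0\quad\Longrightarrow\quad u(\gamma(t))<u(x)\ \text{ for small }t>0.
\end{equation}

So $u$ has no local minimum along a geodesic, and its superlevel sets are totally convex. The set $\{u\geq u(o)\}$ is compact, since otherwise it would contain a ray. Thus $u$ attains its maximum at some $p$. If $x\neq p$, then $u\geq u(x)$ along every minimal geodesic $\gamma$ from $x$ to $p$, and \eqref{Drop} gives $\langle\gp(0),T_x\rangle<0$. Hence $d(p,\cdot)$ has no critical points.
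\end{proof}

\begin{remark}
The pointwise condition $\sec_f>0$ is not enough. It holds on $\R\times S^1$ with $g=dt^2+(1+e^t)^2d\theta^2$ and $f=2t+e^t$.
\end{remark}

\section{Example}

Here we prove Theorem \ref{Thm:Example}. We begin with a positively curved disk bundle over $S^2$ and attach a long neck. Along the neck, a rotating vector field lets us transfer convexity from the Hopf direction of $S^3$ to the other two directions. Once the boundary is convex, a Euclidean end can be attached.

Identify left-invariant symmetric tensors on $S^3=SU(2)$ with symmetric $3\times3$ matrices, so that $I$ is the unit round metric. For a left-invariant field $Y$ we have $L_Yk=[\Omega,k]$, where $\Omega=\mathrm{ad}_Y$, and every skew matrix $\Omega$ arises in this way.

\begin{lemma}\label{Lem:ODE}
There are smooth symmetric matrices $\kappa(s)$ and skew matrices $\Omega(s)$, $0\leq s\leq4$, with $\Omega$ supported in $[1,3]$, such that $\kappa''=[\Omega,\kappa]$, $\kappa=\mathrm{diag}(s-10,0,0)$ on $[0,1]$, and $\kappa'$ is positive definite on $[3,4]$.
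\end{lemma}

\begin{proof}
Let $\Omega$ act on the first two coordinates, and write that block of $\kappa$ as
\[ \begin{pmatrix}\mu+\mathrm{Re}\,z&\mathrm{Im}\,z\\ \mathrm{Im}\,z&\mu-\mathrm{Re}\,z\end{pmatrix}. \]
The equation says that $\mu''=0$ and $z''=iyz$, where the real function $y$ is at our disposal. For $z=-\varrho e^{i\vartheta}$ this means $\varrho''=\varrho(\vartheta')^2$ and $y=\vartheta''+2\varrho'\vartheta'/\varrho$. Take for $\vartheta$ a small nonzero bump function supported in $(1,2)$, and solve for $\varrho$, starting from $\varrho=(10-s)/2$. Near $s=2$ the matrix $\kappa$ is diagonal again, and $\kappa'=\mathrm{diag}(1-\delta,\delta,0)$ for a small $\delta>0$. Repeating this on $(2,3)$ with the first and third coordinates gives $\kappa'=\mathrm{diag}(1-\delta-\delta',\delta,\delta')$ for a small $\delta'>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Example}]
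Put $k=\kappa-\sigma(s+1)^2I$, with $\sigma\in(0,1)$ so small that $k'>0$ on $[3,4]$. Then $-\frac12k''=\sigma I-N$, where $N=\frac12[\Omega,k]$. Let $Y(s)$ correspond to $\Omega(s)$, and fix $C\geq\max\|N\|$. Choose a nondecreasing function $\chi$ that vanishes near $0$ and has $\chi'=1$ on $[1,\infty)$.

\emph{The neck.} For small $\tau>0$ put $s=\tau^2r$, and on $0\leq s\leq4$ define
\[ g=dr^2+g_r,\qquad g_r=I+\tau k(s),\qquad X=C\tau^3\chi(s)\partial_r+\tau^4Y(s). \]
Then $\partial_rg_r=O(\tau^3)$, $\partial_r^2g_r=\tau^5k''$ and
\[ \tfrac12L_Xg=\tau^5(C\chi'dr^2+N)+O(\tau^6). \]
For an orthonormal pair write $U\wedge V=\xi+\partial_r\wedge W$, with $\xi\in\Lambda^2TS^3$ and $W\in TS^3$. By the Gauss and Codazzi equations, the curvature operator is $1+O(\tau)$ on $\Lambda^2TS^3$ and has mixed terms $O(\tau^3)$. On $\partial_r\wedge TS^3$ it is $-\frac12\tau^5k''+O(\tau^6)$. Absorbing the mixed terms gives
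\begin{equation}\label{Neck}
\sec(U,V)\geq\tfrac12|\xi|^2+\tau^5\left(\sigma|W|^2-N(W,W)\right)-O(\tau^6).
\end{equation}
If $|\xi|\geq\tau^2$, then $\sec_X(U,V)\geq\frac12\tau^4-O(\tau^5)$. Otherwise $|W|=1+O(\tau^2)$ and $U=\cos\theta\,\partial_r+\sin\theta\,W+O(\tau^2)$ for some $\theta$, so
\[ \tau^{-5}\sec_X(U,V)\geq\sigma+\cos^2\theta\,\left(C\chi'-N(W,W)\right)-O(\tau)\geq\sigma-O(\tau). \]
Thus $\sec_X>0$ on the neck for small $\tau$. By \eqref{Neck}, we also have $\sec>0$ for $3\leq s\leq4$.

\emph{The disk bundle.} We use Cheeger's quotient construction \cite{Ch73}, with a lengthened Hopf fiber as in \cite{GZ00}. For $0\leq s\leq1$ we have $k=\mathrm{diag}(k_1,k_2,k_2)$ and $g_r=\mathrm{diag}(a^2,b^2,b^2)$. Define $\psi>0$ by $\psi^{-2}=a^{-2}-\frac45b^{-2}$. Then, in $C^2$ as functions of $s$,
\[ b=1+\tfrac12\tau k_2+O(\tau^2),\qquad\psi=\sqrt5\left(1+\tfrac52\tau(k_1-\tfrac45k_2)\right)+O(\tau^2). \]
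Here $k_2=-\sigma(s+1)^2$ and $k_1-\frac45k_2=s-10-\frac\sigma5(s+1)^2$. Denoting $r$-derivatives by dots, we get $\dot b,\ddot b,\ddot\psi<0<\dot\psi$ and $\dot b,\dot\psi=O(\tau^3)$. Since $\sqrt5<3$, we can extend $b$ and $\psi$ to $[-3,0]$, keeping these signs on $(-3,0]$, so that $b$ is even and $\psi$ is odd about $r=-3$, with $\ddot b<0$, $\dot\psi=1$ and $\dddot\psi<0$ there.

The Berger metric $g_B=\mathrm{diag}(\frac54,1,1)$ has curvature eigenvalues $K_i=\frac54,\frac54,\frac14$. The metric $dr^2+\psi^2d\theta^2+b^2g_B$ on $D^2\times S^3$ has curvature eigenvalues
\[ -\ddot\psi/\psi,\qquad-\ddot b/b,\qquad-\dot\psi\dot b/(\psi b),\qquad(K_i-\dot b^2)/b^2, \]
all of which are positive. Its quotient by the diagonal circle action is $\mathbb CP^2$ minus a ball, and has $\sec>0$ by O'Neill's formula. By the choice of $\psi$, the quotient metric agrees with $g$ for $0\leq s\leq1$. We extend $X$ by zero.

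\emph{The end.} Extend $g_r$ to $s\geq4$ so that $\partial_rg_r>0$, with $g_r=r^2I$ for large $r$. Extend $X$ by the same formula as before. For a radial field $Z=\zeta(r)\partial_r$ we have $\frac12L_Zg=\dot\zeta\,dr^2+\frac12\zeta\,\partial_rg_r$. In particular $L_Xg\geq0$ for $s\geq3$. Choose $\zeta$ to vanish for $s\leq3$, to have $\dot\zeta>0$ for $s>3$, and to equal $r$ for large $r$. Then $L_Zg\geq0$, and $L_Zg$ is uniformly positive on $s\geq4$, where the curvature is bounded. So $\sec_{X+\lambda Z}$ has a positive lower bound for large $\lambda$. Rescaling gives $\sec\leq1$.
\end{proof}

\section{Pinched sectional curvature}

In this section and the next, $M$ is complete and simply connected, $\sec_X\geq1/4$ and $\sec\leq1$. The functions $\beta$ and $\omega$ are those of Lemma \ref{Lem:Exhaust}.

Let $\Lambda$ be the space of $H^1$ loops $c:\R/2\pi\mathbb Z\to M$, with energy $E(c)=\frac12\int|\dot c|^2$ and length $L(c)$. Then $L^2\leq4\pi E$, and a closed geodesic of length $2\pi$ has energy $\pi$.

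We use the following finite dimensional model. Given $b>\pi$, divide $[0,2\pi]$ into more than $4\pi b$ equal intervals, so that a loop with $E<b$ has length less than $1$ on each. Let $\cP$ consist of the loops with $E<b$ that are geodesics, not necessarily minimal, on each interval. Since $\exp$ is nonsingular on balls of radius $\pi$, the vertices are local coordinates on $\cP$. Lifting arcs by $\exp$ and straightening them deforms $\{E<b\}$ onto $\cP$ without moving $c(0)$ or increasing $E$. As in \cite[\S16]{Mi63}, a functional $E(c)+\rho(c(0))$ has the same critical points and indices on $\cP$ as on $\{E<b\}\subset\Lambda$. For $b'<b$, the loops in $\cP$ with $E\leq b'$ and $c(0)$ in a given compact set form a compact set.

Our basic index estimate is the following.

\begin{lemma}\label{Lem:Index}
Let $\rho\in C^\infty(M)$, and let $c$ be a critical point of $F(c)=E(c)+\rho(c(0))$ with $F(c)\geq\pi$. Suppose that at $c(0)$
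\begin{equation}\label{Rho}
\Hess\rho+d\rho\otimes d\rho<\left(X\rho-\tfrac12\rho\right)g.
\end{equation}
Then $c$ has index at least $n-1$.
\end{lemma}

\begin{proof}
If $c$ is constant, then $d\rho=0$ and $\rho\geq\pi$ at $c(0)$, so $\Hess\rho<0$ and we are done. Otherwise $c$ is a geodesic loop of speed $\ell>0$ with $\dot c(0)-\dot c(2\pi)=\nabla\rho$. Put $k=\ell^2/4-\frac d{dt}\langle X,\dot c\rangle$. By \eqref{Along}, $k\leq\langle R(P,\dot c)\dot c,P\rangle\leq\ell^2$ for unit $P\perp\dot c$. Since $\pi\ell^2+\rho\geq\pi$,
\[ \int_0^{2\pi}k\,dt=\frac{\pi\ell^2}2+X\rho\geq\frac\pi2+X\rho-\frac\rho2 . \]
For a parallel unit normal field $P$ on $[0,2\pi]$, the second variation in the direction $\sin(t/2)P$ is at most $\pi/4-\int k\sin^2(t/2)$. If this number is negative, the lemma follows. If not, then
\[ \int_0^{2\pi}k\cos^2(t/2)\,dt\geq\frac\pi4+X\rho-\frac\rho2 . \]
In that case take a unit vector $v\perp\dot c(0)+\dot c(2\pi)$, and let $P_v$ be the parallel field along $c|_{[-\pi,\pi]}$ with $P_v(0)=v$. On both halves of the loop, its normal part has squared length $1-d\rho(v)^2/(4\ell^2)$. The second variation of $F$ in the direction $\cos(t/2)P_v$, $-\pi\leq t\leq\pi$, is therefore at most
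\begin{multline*}
\frac\pi4-\left(1-\frac{d\rho(v)^2}{4\ell^2}\right)\int_0^{2\pi}k\cos^2(t/2)\,dt+\Hess\rho(v,v)\\
\leq\Hess\rho(v,v)+\frac\pi4d\rho(v)^2-X\rho+\frac\rho2<0.
\end{multline*}
Again we have a negative subspace of dimension at least $n-1$.
\end{proof}

\begin{lemma}\label{Lem:Deform}
There is a compact set $\mathcal K\subset\cP\cap\{E=\pi\}$ with the following property. Let $\mathcal O$ be a neighborhood of $\mathcal K$, let $1\leq j\leq n-2$, and let $\alpha:D^j\to\cP$ satisfy $E\circ\alpha<\pi$ on $\partial D^j$. Then $\alpha$ is homotopic in $\cP$, relative to $\partial D^j$, to a map into $\{E<\pi\}\cup\mathcal O$.
\end{lemma}

\begin{proof}
Since $\omega$ has compact sublevel sets, there is $C>0$ such that
\[ e^\beta\left(\tfrac12+(b+2)\sup|\nabla\beta|^2-\omega\right)<C/2 \]
on $M$. For $0<\eta\leq1/C$ put $\rho=\eta(e^\beta-C)$. Where $\rho\leq b$ we have $\eta e^\beta\leq b+1$, and so
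\[ \Hess\rho+d\rho\otimes d\rho\leq\eta e^\beta\left(X\beta-\omega+(b+2)|\nabla\beta|^2\right)g<\left(X\rho-\tfrac12\rho\right)g. \]
Let $\mathcal K=\{c\in\cP:E(c)=\pi,\ e^{\beta(c(0))}\leq C\}$, and choose $b'\in(\pi,b)$ with $E\circ\alpha<b'$. For small $\eta$, the function $F=E+\rho(c(0))$ is less than $b'$ on $\alpha(D^j)$ and less than $\pi$ on $\alpha(\partial D^j)$, and $\{F\leq b'\}$ is compact. By Lemma \ref{Lem:Index}, its critical points with values in $[\pi,b']$ have index at least $n-1$. By compactness the same holds on a slightly larger interval. After approximating $F$ by a Morse function \cite[\S22]{Mi63}, we can therefore deform $\alpha$ into $\{F\leq\pi\}$ relative to the boundary. A loop with $F\leq\pi\leq E$ has $e^{\beta(c(0))}\leq C$ and $E\leq\pi+C\eta$. For small $\eta$ all such loops lie in $\mathcal O$.
\end{proof}

For a closed geodesic $c$ of length $2\pi$, write $R_c=R(\cdot,\dot c)\dot c$. We define two spaces of parallel normal fields along $c:\R\to M$:
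\begin{align*}
A_c&=\{P:R_cP=\tfrac14P,\ P(t+2\pi)=-P(t)\},\\
B_c&=\{P:R_cP=P,\ P(t+2\pi)=P(t)\}.
\end{align*}
They are orthogonal to each other. The index of $c$ will always mean its index for $E$ on $\Lambda$.

\begin{lemma}\label{Lem:Equal}
Let $c$ be a closed geodesic of length $2\pi$ with $\ind(c)<n-1$. Then $R_c\geq1/4$ on $\dot c^\perp$, and $\ind(c)\geq n-1-\dim A_c$.
\end{lemma}

\begin{proof}
Let $k=\frac14-\frac d{dt}\langle X,\dot c\rangle$ and $q(\phi)=\int_0^{2\pi}(\phi')^2-k\phi^2$. If a periodic function $\phi$ has a zero, then $q(\phi)\geq0$, since otherwise its products with parallel normal fields would give index at least $n-1$. On the other hand,
\[ q(|\sin(t/2)|)+q(|\cos(t/2)|)=\frac\pi2-\int_0^{2\pi} k\,dt=0. \]
So $\sin(t/2)$ minimizes $q$ among functions on $[0,2\pi]$ vanishing at the ends. Its Euler--Lagrange equation gives $k\equiv1/4$.

The index form is thus nonpositive on the $(n-1)$-dimensional space of fields $\sin(t/2)P$, $0\leq t\leq2\pi$, with $P$ parallel and normal. If such a field has zero projection to the negative eigenspaces, it lies in the null space. It is then a smooth periodic Jacobi field, which means that $P\in A_c$.
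\end{proof}

We recall Klingenberg's lifting argument. Call a loop $c$ of length less than $2\pi$ \emph{liftable} if it is the image under $\exp_{c(0)}$ of a loop based at $0$ in the open ball of radius $\pi$. Cut any loop of length less than $2\pi$ into two arcs of equal length issuing from $c(0)$. By the Gauss lemma both lift uniquely into this ball, and $c$ is liftable exactly when the two lifts have the same endpoint. As $\exp$ is a local diffeomorphism there, liftability is an open and closed condition in $\{L<2\pi\}$. Constant loops are liftable and nonconstant geodesic loops are not.

In even dimensions the next proof is Synge's argument with a penalty term. In odd dimensions it follows the strategy of Cheeger and Gromoll \cite{CG80}; see also \cite{SSW05}.

\begin{theorem}\label{Thm:Inj}
$\inj(M)\geq\pi$.
\end{theorem}

\begin{proof}
Otherwise, since $\sec\leq1$, there is a nonconstant geodesic loop $c_0$ of length less than $2\pi$.

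\emph{Suppose $n$ is even.} Minimize $L(c)+\delta\beta(c(0))$ over the non-liftable loops of length less than $2\pi$. For small $\delta>0$ the infimum is less than $2\pi$. It is attained, as one sees by minimizing $\sqrt{4\pi E}+\delta\beta(c(0))$ over the non-liftable loops in $\cP\cap\{E<\pi\}$. The minimizer is a nonconstant geodesic loop $c$, which we parametrize by arclength on $[0,L]$. Its end tangents satisfy $T_0-T_1=\delta\nabla\beta$, so they make an angle $2\theta=O(\delta)$.

Let $\Theta$ be the rotation in their plane taking $T_1$ to $T_0$, or the identity if $\theta=0$. Parallel transport around $c$ followed by $\Theta$ is an orientation preserving isometry of the odd dimensional space $T_0^\perp$. So there is a parallel unit normal field $P$ with $\Theta P(L)=P(0)$. The vector $v\perp T_0+T_1$ that projects to $P(0)$ in $T_0^\perp$ then projects to $P(L)$ in $T_1^\perp$, and $1\leq|v|\leq1/\cos\theta$. Vary $c$ by a field with normal part $P$ and with value $v$ at both ends. This gives
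\[ \frac L4+\delta X\beta\leq\int_0^L\sec(\dot c,P)\,dt\leq\delta\Hess\beta(v,v)\leq\delta|v|^2(X\beta-\omega). \]
The first inequality and $\sec\leq1$ also give $\delta X\beta\leq3L/4$. Hence
\[ \tfrac14(1-3\tan^2\theta)L\leq-\delta|v|^2\omega(c(0)). \]
As $\delta\to0$, we obtain geodesic loops of length $O(\delta)$ based in the compact set $\{\omega\leq0\}$, which is impossible.

\emph{Suppose $n$ is odd.} Choose $b$ so large that $c_0$ can be joined to a constant loop in $\cP$. Let $\cU$ be the set of liftable loops in $\cP\cap\{E<\pi\}$.

We claim that a critical point $c\in\overline{\cU}$ with $E(c)=\pi$ has index at least $2$. If not, $\dim A_c\geq n-2$ by Lemma \ref{Lem:Equal}. Suppose that $\dim A_c=n-2$, and let $P\perp A_c$ be a parallel unit normal field. The holonomy has determinant $1$ and $n-2$ is odd, so $P(2\pi)=-P(0)$. Also $R_cP=KP$ with $K\geq1/4$ and $K\not\equiv1/4$. Then $\sin(t/2)P$ and $\cos(t/2)P$ span a negative plane, a contradiction. Hence $R_c\equiv1/4$ on $\dot c^\perp$, and $\exp_{c(0)}$ is nonsingular along the whole segment $\{t\dot c(0):|t|\leq\pi\}$. For a loop near $c$, the lifts of its restrictions to $[0,\pi]$ and $[-\pi,0]$ then end near $\pi\dot c(0)$ and $-\pi\dot c(0)$. Such a loop is not liftable. This contradicts $c\in\overline{\cU}$ and proves the claim.

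Next, each $c\in\overline{\cU}$ with $E(c)=\pi$ has a neighborhood in which $\{E<\pi\}$ is connected and dense in $\{E\leq\pi\}$. This is clear at a regular point. At a critical point, the claim and the Morse lemma with parameters give coordinates $(x,y)$, $x\in\R^2$, in which $E=\pi-|x|^2+h(y)$. Take the product of a disk $|x|<s$ and a ball on which $|h|<s^2/4$. Increasing $|x|$ moves any point of $\{E\leq\pi\}$ through $\{E<\pi\}$ into the connected set $\{|x|>s/2\}$, as required.

It follows that $\overline{\cU}$ is open in $\{E\leq\pi\}$. So $\overline{\cU}$ and $\{E\leq\pi\}\setminus\overline{\cU}$ are closed, and they have disjoint open neighborhoods in $\cP$. The first contains the constant loops and the second contains $c_0$. But Lemma \ref{Lem:Deform} with $j=1$ gives a path from $c_0$ to a constant loop within the union of these neighborhoods, a contradiction.
\end{proof}

\begin{proposition}\label{Prop:Conn}
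If $M$ has no closed geodesic of length $2\pi$, then $M$ is $(n-1)$-connected.
\end{proposition}

\begin{proof}
For $1\leq j\leq n-2$, represent a class in $\pi_{j+1}(M)=\pi_j(\Omega_pM)$ by a map $\alpha:(D^j,\partial D^j)\to(\cP,p)$, with $b$ large. The set $\mathcal K$ contains no critical point of $E$. So the flow of a compactly supported multiple of $-\nabla E$ carries a neighborhood of $\mathcal K$ into $\{E<\pi\}$. By Lemma \ref{Lem:Deform}, $\alpha$ can be deformed into $\{E<\pi\}$. By Theorem \ref{Thm:Inj}, each loop $c$ in this set contracts radially to $c(0)$, continuously in $c$. Thus the image of our class in $\pi_j(\Lambda)$ comes from the constant loops. These form a section of the fibration $\Omega_pM\to\Lambda\to M$, so $\pi_j(\Omega_pM)$ injects into $\pi_j(\Lambda)$ and meets the image of $\pi_j(M)$ trivially. Hence the class is zero.
\end{proof}

\section{Rigidity}

It remains to treat closed geodesics of length exactly $2\pi$.

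\begin{theorem}\label{Thm:Rigid}
If $M$ has a closed geodesic of length $2\pi$, then every unit speed geodesic is $2\pi$-periodic, $M$ is compact, and $1/4\leq\sec\leq1$.
\end{theorem}

For $X=0$, the rigidity forced by such a geodesic is a classical topic; compare \cite{Ts66,BTZ83}. We will show that the periodic directions form an open set, using the finite dimensional reduction of Gromoll and Meyer \cite{GM69b}.

Fix a closed geodesic $c$ of length $2\pi$. Parametrize the nearby loops by small periodic $H^1$ fields $V$ along $c$, through the smooth chart
\[ \gamma_V(t)=\exp_{c(t)}\left(\frac{\arctan|V(t)|}{|V(t)|}V(t)\right), \]
and write $E(V)=E(\gamma_V)$. Decompose the space of fields as $\cN^-\oplus\cN^0\oplus\cN^+$ according to the sign of the eigenvalues of $V\mapsto-V''-R_cV$. We use the inner product $\frac1{2\pi}\int\langle V,W\rangle$, and $V^0$ denotes the component of $V$ in $\cN^0$. Note that $B_c\subset\cN^-$.

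By the implicit function theorem, for each small $y\in\cN^0$ there is a unique small $V(y)\in y+\cN^-+\cN^+$ such that $dE_{V(y)}$ vanishes on $\cN^-\oplus\cN^+$. The map $y\mapsto V(y)$ is smooth, and its derivative at $0$ is the inclusion. Put $e(y)=E(V(y))-\pi$. Then
\begin{equation}\label{Reduced}
dE_{V(y)}(W)=de_y(W^0).
\end{equation}

The first lemma uses only $\sec\leq1$ and $\inj(M)\geq\pi$. These bounds make $M$ a CAT(1) space \cite[II.1A.6 and II.4.9]{BH99}: triangles of perimeter less than $2\pi$ are at least as thin as their comparison triangles in the unit sphere.

\begin{lemma}\label{Lem:Poles}
We have $\cN^-=B_c$, and $e\geq0$ near $0$. For $P\in B_c$, the fields $\sin(t)P$ and $\cos(t)P$ are tangent to families of closed geodesics of length $2\pi$.
\end{lemma}

\begin{proof}
Call $z$ a \emph{pole} if $d(z,c(t))\leq\pi/2$ for all $t$. Since $d(c(t),c(t+\pi))=\pi$, equality then holds for all $t$. For $z$ near a pole, let $P_z(t)$ be the unit vector at $c(t)$ pointing to $z$.

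If $z$ is a pole, then $P_z\perp\dot c$. Put $\Phi(s,t)=\exp_{c(t)}(sP_z(t))$. The normal Jacobi field $J=\partial_t\Phi$ vanishes at $s=\pi/2$ and has length $1$ at $s=0$. Rauch's theorem gives $|J|\leq\cos s$ on $[0,\pi/2]$, so $\Phi$ defines a $1$-Lipschitz map from the unit hemisphere. Moreover
\[ |J|^2=1+s^2\left(|P_z'|^2-\sec(\dot c,P_z)\right)+O(s^3), \]
so $P_z'=0$ and $\sec(\dot c,P_z)=1$. Since $R_c\leq1$, this shows that $P_z\in B_c$.

For a loop $\gamma$ of length less than $2\pi$, let $x$ be the point halfway around it, and let $z(\gamma)$ be the midpoint of the minimal geodesic from $\gamma(0)$ to $x$. This point depends continuously on $\gamma$. Since $d(\gamma(0),\gamma(t))+d(\gamma(t),x)<\pi$, triangle comparison gives $d(z(\gamma),\gamma(t))<\pi/2$ for all $t$. As $\gamma\to c$, the points $z(\gamma)$ therefore approach the compact set of poles. If $\cN^-=0$ there are no poles, so $E\geq\pi$ near $c$ and the lemma holds. Assume from now on that $\cN^-\neq0$.

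Let $V$ be small with $E(V)<\pi$. Put $z=z(\gamma_V)$ and $d(t)=d(z,c(t))$. Hinge comparison at $c(t)$ gives
\[ 0<\cos d(z,\gamma_V(t))\leq\frac{\cos d(t)+\sin d(t)\,\langle V,P_z\rangle}{\sqrt{1+|V|^2}}. \]
Since $d(t)+d(t+\pi)\geq\pi$, we have $\int_0^{2\pi}\cot d(t)\,dt\leq0$. Consequently
\begin{equation}\label{Sign}
\int_0^{2\pi}\langle V,P_z\rangle\,dt>0.
\end{equation}
The field $P_z$ is close to the unit sphere of $B_c$. Projecting it to $\cN^-$ and normalizing thus defines a continuous map $G$ from the small $V$ with $E(V)<\pi$ to the unit sphere of $\cN^-$. Let $S_s\subset\cN^-$ be the sphere of small radius $s$. By \eqref{Sign}, $G|_{S_s}$ is homotopic to $V\mapsto V/s$. So it is onto and not null-homotopic. Letting $s\to0$, we find that every unit vector of $\cN^-$ equals $P_z$ for some pole $z$. In particular $\cN^-=B_c$.

Fix a small $s$, and suppose that $e(y)<0$ for some $y$ much smaller than $s$. Then $E<\pi$ on $\lambda V(y)+S_s$ for $0\leq\lambda\leq1$. On the ball in $\cN^-$ bounded by $S_s$, the function $W\mapsto E(V(y)+W)$ is concave and critical at $0$, so it is less than $\pi$. This contracts $S_s$ within the domain of $G$, a contradiction. Hence $e\geq0$.

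Finally, let $P\in B_c$ be a unit field. The hemispheres for $P$ and $-P$ form a $1$-Lipschitz map $S^2\to M$ that is smooth near the equator. A nearby great circle meets the equator in two antipodal points, whose images are at distance $\pi$. Its halves therefore map to minimal geodesics, and these join smoothly. Tilting the equator gives the required families.
\end{proof}

If $\ind(c)<n-1$, Lemmas \ref{Lem:Equal} and \ref{Lem:Poles} give $\dim A_c+\dim B_c\geq n-1$. Otherwise $\dim B_c=n-1$. In both cases
\begin{equation}\label{Split}
\dot c^\perp=A_c\oplus B_c .
\end{equation}
Thus all normal Jacobi fields are periodic, and $\cN^0$ has dimension $2n-1$. It is spanned by $\dot c$, the fields $\sin(t)P$ and $\cos(t)P$ with $P\in B_c$, and the fields $\sin(t/2)P$ and $\cos(t/2)P$ with $P\in A_c$. In the last group of directions $e$ satisfies a differential inequality.

\begin{lemma}\label{Lem:Super}
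Let $P\in A_c$ be a unit field, $J_1=\sin(t/2)P$ and $J_2=\cos(t/2)P$. There are a constant $C$ and vectors $Y_i(y)\in\cN^0$, with $Y_i(y)\to J_i$ as $y\to0$, such that for small $y$
\[ D^2e_y(Y_1,Y_1)+D^2e_y(Y_2,Y_2)\leq C|de_y| . \]
\end{lemma}

\begin{proof}
Put $\gamma=\gamma_{V(y)}$, $\delta=|de_y|$ and $Q=D^2E_{V(y)}$. We identify fields along $\gamma$ with fields along $c$ by the differential of the chart. By \eqref{Reduced}, $|dE_\gamma(W)|\leq C\delta\|W\|_{L^1}$. Hence $|\nabla_{\gp}\gp|=O(\delta)$ uniformly, and $\gamma\to c$ in $C^1$ as $y\to0$. For uniformly bounded $W$, the second variation formula reads
\[ Q(W,W)=\int|W'|^2-\langle R(W,\gp)\gp,W\rangle\,dt+O(\delta). \]

Let $P_1,P_2$ be parallel unit fields along $\gamma$ with $P_i(0)\perp\gp(0)$. Then $\langle P_i,\gp\rangle=O(\delta)$ on $[-\pi,2\pi]$, so
\[ \langle R(P_i,\gp)\gp,P_i\rangle\geq k-O(\delta),\qquad k=\tfrac14|\gp|^2-\tfrac d{dt}\langle X,\gp\rangle. \]
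Define periodic fields by $W_1=\sin(t/2)P_1$ on $[0,2\pi]$ and $W_2=\cos(t/2)P_2$ on $[-\pi,\pi]$. Since $\int k=E(\gamma)/2\geq\pi/2$ by Lemma \ref{Lem:Poles},
\begin{equation}\label{Trace}
Q(W_1,W_1)+Q(W_2,W_2)\leq\frac\pi2-\int_0^{2\pi}k\,dt+O(\delta)\leq C\delta .
\end{equation}

The linear map $P_i(0)\mapsto Q(W_i,\cdot)|_{\cN^-}$ depends continuously on $y$. At $y=0$ we have $Q(W_i,Z)=-4\langle P_i(0),Z(0)\rangle$ for $Z\in\cN^-=B_c$, so the map is onto with kernel $A_c$. We can therefore choose $P_i(0)\to P(0)$ so that $Q(W_i,\cN^-)=0$. Put $Y_i=W_i^0$, so that $Y_i\to J_i$.

The vector $\hat Y_i=DV_y(Y_i)$ is $Q$-orthogonal to $\cN^-\oplus\cN^+$, and $D^2e_y(Y_i,Y_i)=Q(\hat Y_i,\hat Y_i)$. Write $W_i=\hat Y_i+U^-+U^+$ with $U^\pm\in\cN^\pm$. Then $Q(U^-+U^+,U^-)=0$, and so for small $y$
\[ Q(W_i,W_i)=D^2e_y(Y_i,Y_i)+Q(U^+,U^+)-Q(U^-,U^-)\geq D^2e_y(Y_i,Y_i). \]
The lemma now follows from \eqref{Trace}.
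\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Rigid}]
We use Hopf's barrier argument. Let $\mathcal C$ be the set of vectors in the unit tangent bundle $SM$ whose geodesics are $2\pi$-periodic. It is closed and nonempty, and $SM$ is connected. Suppose $\mathcal C\neq SM$. Then some closed coordinate ball meets $\mathcal C$ in just one point $v_0$, which lies on its boundary. So there is a smooth function $\psi$ near $v_0$ with $\psi(v_0)=0$, $d\psi_{v_0}\neq0$, and $\psi<0$ on $\mathcal C\setminus\{v_0\}$. Let $c$ be the geodesic with $\dot c(0)=v_0$.

Send $y\in\cN^0$ to the unit vector at $\gamma_{V(y)}(0)$ pointing to $\gamma_{V(y)}(1)$. The differential of this map at $0$ is $J\mapsto(J(0),J'(0))$, which is an isomorphism onto $T_{v_0}SM$ by \eqref{Split}. We use it to regard $\psi$ as a function of $y$. A zero of $e$ is a minimum, so by \eqref{Reduced} it is a closed geodesic of length $2\pi$. Hence $\psi<0$ on $e^{-1}(0)\setminus\{0\}$.

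The differential $d\psi_0$ vanishes on tangent vectors to curves in $\mathcal C$. By Lemma \ref{Lem:Poles}, these include $\dot c$, $\sin(t)B_c$ and $\cos(t)B_c$. So there is a unit field $P\in A_c$ with $d\psi_0(J_1)^2+d\psi_0(J_2)^2>0$, in the notation of Lemma \ref{Lem:Super}.

For $\lambda>0$ put $\Psi=\exp(\lambda\psi)-1$, and for $\eta>0$ let $y_\eta$ minimize $e-\eta\Psi$ on a fixed small closed ball about $0$. Then $0\leq e(y_\eta)\leq\eta\Psi(y_\eta)$. As $\eta\to0$, every limit point of $y_\eta$ has $e=0$ and $\psi\geq0$, so $y_\eta\to0$. Thus $de=\eta\,d\Psi$ and $D^2e\geq\eta D^2\Psi$ at $y_\eta$. Inserting this in Lemma \ref{Lem:Super}, dividing by $\eta$ and letting $\eta\to0$ gives
\[ \sum_{i=1}^2\left(\lambda^2d\psi_0(J_i)^2+\lambda D^2\psi_0(J_i,J_i)\right)\leq C\lambda|d\psi_0| . \]
This is false for large $\lambda$. Therefore $\mathcal C=SM$ and $M$ is compact. The curvature bounds follow from \eqref{Split}, which now holds along every geodesic.
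\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
The injectivity radius estimate is Theorem \ref{Thm:Inj}. Suppose first that there is no closed geodesic of length $2\pi$. By Proposition \ref{Prop:Conn}, $M$ is $(n-1)$-connected. If $M$ is compact, it is a homotopy sphere, and so it is homeomorphic to $S^n$ by the solution of the Poincar\'e conjecture due to Smale, Freedman and Perelman. If $M$ is non-compact, then also $H_j(M)=0$ for $j\geq n$, so $M$ is contractible by the theorems of Hurewicz and Whitehead.

In the remaining case $M$ is compact with $1/4\leq\sec\leq1$, by Theorem \ref{Thm:Rigid}. By Berger's rigidity theorem \cite{Be60}, it is homeomorphic to a sphere or isometric to one of the listed projective spaces. In a projective space every unit vector lies in a plane of curvature $1/4$, so $\sec_X\geq1/4$ forces $L_Xg\geq0$. The divergence theorem then gives $L_Xg=0$.
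\end{proof}

\section{Diffeomorphism type}

\begin{proof}[Proof of Theorem \ref{Thm:Open}(2)]
The group $\pi_1(M)$ is finite by \cite{Wy08}, and the universal cover is contractible by Theorem \ref{Thm:Main}. A nontrivial finite group cannot act freely on a contractible manifold. So $M$ is contractible and $\inj(M)\geq\pi$. For large $a$, Lemma \ref{Lem:Exhaust} gives $X\beta>0$ on $\{\beta\geq a\}$. Thus $\{\beta\leq a\}$ is a compact deformation retract of $M$, and $X$ points outward along its boundary. By the Poincar\'e--Hopf theorem $X$ has a zero $p$.

Suppose that $r=d(p,\cdot)$ has a critical point, and let $q$ be one nearest to $p$. Then $r(q)\geq\pi$, and some convex combination $\sum\lambda_iT_i$ of final tangents of minimal geodesics vanishes. Let $\bar r_i$ and $m_i\geq-\pi$ be given by Lemma \ref{Lem:Support}. The function $\frac12\sum\lambda_i\left(1-e^{-2(\bar r_i-r(q))}\right)$ vanishes to first order at $q$. Its Hessian on a unit vector $v$ is at most
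\[ \sum\lambda_i\left(m_i+\tfrac\pi2-\left(m_i+\tfrac\pi2+2\right)\langle v,T_i\rangle^2\right)\leq\tfrac\pi2-\varepsilon r(q)<0. \]
Hence there is a closed ball $D$ about $q$ with $r\leq\min_i\bar r_i<r(q)$ on $D\setminus\{q\}$. For $s$ slightly less than $r(q)$, the level set $\{r=s\}$ meets $D$ and misses $\partial D$. It is connected, so it lies in $D$. A ray from $p$ must then pass through $q$, which is impossible at a local maximum of $r$. So $r$ has no critical points.
\end{proof}

For an algebraic curvature tensor $T$ and orthogonal vectors $x_1,\dots,x_4$, write $T_{1234}=T(x_1,x_2,x_3,x_4)$ and $T_{ij}=T(x_i,x_j,x_i,x_j)$, with the sign convention that $T_{ij}\geq0$ on the sphere. Put $\Sigma(T)=T_{13}+T_{14}+T_{23}+T_{24}$. Brendle and Schoen \cite{BS09} proved that a compact manifold of dimension $n\geq4$ is diffeomorphic to a spherical space form if $\Sigma(R)>2|R_{1234}|$ for all such vectors with $x_1,x_3\neq0$.

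\begin{proof}[Proof of Theorem \ref{Thm:Diff}]
The hypotheses give $Q:=\Hess f+\frac14g\geq0$, and $\mathrm{diam}(M)\leq4\pi/3$ by Theorem \ref{Thm:Diam}. Integrate $f''\geq-1/4$ along the geodesic from $x$ in the direction $\nabla f$ for time $4|\nabla f(x)|$, and along a minimal geodesic from a maximum point of $f$ to $x$. This gives
\[ 2|\nabla f(x)|^2\leq\max f-f(x)\leq\tfrac18\mathrm{diam}(M)^2, \]
so $|\nabla f|\leq\pi/3$.

Let $R_1$ be the tensor of constant curvature $1$. For a symmetric tensor $h$, let $h\wedge g$ be the Kulkarni--Nomizu product, whose sectional curvature is $h(U,U)+h(V,V)$ and whose $1234$-component vanishes. Put $D=R_1-R$ and $S=\frac12Q\wedge g$. By hypothesis, $D$ and $S-D$ have nonnegative sectional curvature. With $w=\frac34f$, the curvature tensor of $\hat g=e^{-2w}g$ satisfies
\[ e^{2w}\hat R=\left(\tfrac58-|\nabla w|^2\right)R_1+\left(\tfrac32S-D\right)+(dw\otimes dw)\wedge g. \]
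The first coefficient is at least $(10-\pi^2)/16>0$. So $\hat g$ has positive sectional curvature, which suffices for $n=2$, and for $n=3$ by \cite{Ha82}. For $n\geq4$, since $\Sigma(D)\leq\Sigma(S)$, it remains to show that $4|D_{1234}|\leq\Sigma(S)$.

We use Berger's polarization. Let $T$ have nonnegative sectional curvature. Evaluating it on the four pairs $(x_1\pm x_3,x_2\pm x_4)$ and $(x_1\pm x_4,x_2\mp x_3)$, adding, and changing the sign of $x_4$ if necessary, we get
\[ 6|T_{1234}|\leq\Sigma(T)+2T_{12}+2T_{34}. \]
Add this inequality for $T=D$ and $T=S-D$. Then scale $x_1,x_2$ by $t$ and $x_3,x_4$ by $1/t$, and optimize in $t$. The result is
\[ 12|D_{1234}|\leq\Sigma(S)+4\sqrt{S_{12}S_{34}}. \]
Put $a=Q(x_1,x_1)+Q(x_2,x_2)$ and $\nu=|x_1|^2+|x_2|^2$, and define $a',\nu'$ in the same way from $x_3,x_4$. Then $S_{12}\leq a\nu/2$, $S_{34}\leq a'\nu'/2$ and $\Sigma(S)=(a\nu'+a'\nu)/2$. Hence $4\sqrt{S_{12}S_{34}}\leq2\Sigma(S)$, which completes the proof.
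\end{proof}

\begin{thebibliography}{KWY19}

\bibitem[AM97]{AM97} U. Abresch and W. T. Meyer, \emph{Injectivity radius estimates and sphere theorems}, Comparison Geometry, MSRI Publ. 30, 1997, 1--47.

\bibitem[BTZ83]{BTZ83} W. Ballmann, G. Thorbergsson and W. Ziller, \emph{Existence of closed geodesics on positively curved manifolds}, J. Differential Geom. 18 (1983), 221--252.

\bibitem[BG92]{BG92} V. Benci and F. Giannoni, \emph{On the existence of closed geodesics on noncompact Riemannian manifolds}, Duke Math. J. 68 (1992), 195--215.

\bibitem[Be60]{Be60} M. Berger, \emph{Les vari\'et\'es riemanniennes $(1/4)$-pinc\'ees}, Ann. Scuola Norm. Sup. Pisa 14 (1960), 161--170.

\bibitem[BS09]{BS09} S. Brendle and R. Schoen, \emph{Manifolds with $1/4$-pinched curvature are space forms}, J. Amer. Math. Soc. 22 (2009), 287--307.

\bibitem[BH99]{BH99} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

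\bibitem[Ch73]{Ch73} J. Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. 8 (1973), 623--628.

\bibitem[CG80]{CG80} J. Cheeger and D. Gromoll, \emph{On the lower bound for the injectivity radius of $1/4$-pinched Riemannian manifolds}, J. Differential Geom. 15 (1980), 437--442.

\bibitem[De12]{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[EP26]{EP26} H. M. El-Hasan and C. Pro, \emph{Synge's theorem and a sphere theorem in weighted intermediate Ricci curvature}, arXiv:2610.39015.

\bibitem[GM69a]{GM69a} D. Gromoll and W. Meyer, \emph{On complete open manifolds of positive curvature}, Ann. of Math. 90 (1969), 75--90.

\bibitem[GM69b]{GM69b} D. Gromoll and W. Meyer, \emph{On differentiable functions with isolated critical points}, Topology 8 (1969), 361--369.

\bibitem[GZ00]{GZ00} K. Grove and W. Ziller, \emph{Curvature and symmetry of Milnor spheres}, Ann. of Math. 152 (2000), 331--367.

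\bibitem[Ha82]{Ha82} R. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.

\bibitem[KW17]{KW17} L. Kennard and W. Wylie, \emph{Positive weighted sectional curvature}, Indiana Univ. Math. J. 66 (2017), 419--462.

\bibitem[KWY19]{KWY19} L. Kennard, W. Wylie and D. Yeroshkin, \emph{The weighted connection and sectional curvature for manifolds with density}, J. Geom. Anal. 29 (2019), 957--1001.

\bibitem[Kl61]{Kl61} W. Klingenberg, \emph{\"Uber Riemannsche Mannigfaltigkeiten mit positiver Kr\"ummung}, Comment. Math. Helv. 35 (1961), 47--54.

\bibitem[Mi63]{Mi63} J. Milnor, \emph{Morse theory}, Princeton University Press, 1963.

\bibitem[Pe06]{Pe} P. Petersen, \emph{Riemannian geometry}, 2nd ed., Springer, 2006.

\bibitem[SSW05]{SSW05} K. Shankar, R. Spatzier and B. Wilking, \emph{Spherical rank rigidity and Blaschke manifolds}, Duke Math. J. 128 (2005), 65--81.

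\bibitem[Ts66]{Ts66} Y. Tsukamoto, \emph{Closed geodesics on certain Riemannian manifolds of positive curvature}, T\^ohoku Math. J. 18 (1966), 138--143.

\bibitem[Wi97]{Wi97} F. Wilhelm, \emph{On intermediate Ricci curvature and fundamental groups}, Illinois J. Math. 41 (1997), 488--494.

\bibitem[Wy08]{Wy08} W. Wylie, \emph{Complete shrinking Ricci solitons have finite fundamental group}, Proc. Amer. Math. Soc. 136 (2008), 1803--1806.

\bibitem[Wy15]{Wy15} W. Wylie, \emph{Sectional curvature for Riemannian manifolds with density}, Geom. Dedicata 178 (2015), 151--169.

\bibitem[Wy16]{Wy16} W. Wylie, \emph{Some curvature pinching results for Riemannian manifolds with density}, Proc. Amer. Math. Soc. 144 (2016), 823--836; arXiv:1501.06079.

\bibitem[Xu26]{Xu26} R. Xu, \emph{Positive weighted curvatures on compact manifolds with weighted convex boundary and proper manifolds}, arXiv:2609.30527.

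\end{thebibliography}

\end{document}
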